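\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pto}{\stackrel{P}{\to}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\begin{document}

\title[Local Power of Graph-Based Tests]{The Local Power of an Arbitrary Graph-Based Two-Sample Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

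\begin{abstract}
A graph-based two-sample test builds a graph on the pooled observations and counts the edges between the two samples. Bhattacharya computed the Pitman efficiency of such a test under a variance condition, a covariance condition and a normality condition on the graph. We remove all three. For every graph we determine the asymptotic law of the standardized edge count under $N^{-1/2}$ alternatives, and we characterize when it agrees with the null law. The proof is a coupling that needs no contiguity, so it applies to all alternatives that approach the null in total variation.

As applications, we find the detection threshold and the limiting power of the cross-match test, and of the Friedman--Rafsky and $K$-nearest neighbor tests with balanced samples, in every dimension. For the unbalanced Friedman--Rafsky test we show that the threshold exponent is $-1/4$ for all Lipschitz likelihood ratios if and only if $d\le 4$. For the unbalanced $K$-nearest neighbor test we compute the Pitman efficiency for all $K=o(N)$. It has a phase transition at $K\asymp N^{2/(d+2)}$, and it always vanishes for $d\le 2$.
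\end{abstract}

\maketitle

\section{Introduction}

Suppose that $X_1,\dots,X_{N_1}$ are i.i.d.\ from $F$ and, independently, $Y_1,\dots,Y_{N_2}$ are i.i.d.\ from $G$, where $F$ and $G$ have densities $f$ and $g$ on $\R^d$. We wish to test whether $F=G$. Put
\[
N=N_1+N_2,\qquad p=N_1/N,\qquad q=N_2/N .
\]
We assume that $p$ and $q$ converge to limits in $(0,1)$, and we use the same letters for the limits.

List the pooled sample in uniformly random order as $Z=(Z_1,\dots,Z_N)$. Let $y_i=1$ if $Z_i$ belongs to the second sample, and $y_i=0$ otherwise. A \emph{graph functional} assigns to $Z$, without using the labels $y_i$, a loopless directed graph on $\{1,\dots,N\}$ with adjacency matrix $A=(a_{ij})$. Undirected graphs correspond to symmetric $A$.

\begin{defn}
The \emph{edge count} of a graph functional is $T=\sum_{i\ne j}a_{ij}(1-y_i)y_j$. Its \emph{permutation law} is its law when $Z$ is fixed and $y$ is uniform among the label vectors with $N_2$ ones. If $\E_0T$ and $\sigma^2$ are the mean and variance of this law, the standardized statistic is
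\[
W=(T-\E_0T)/\sigma .
\]
The \emph{permutation test} rejects for small $W$, and is randomized to have exact level $\alpha\in(0,1)$.
\end{defn}

We assume $\sigma>0$ throughout, since otherwise $T$ does not depend on the labels.

\subsection{Tests Based on Geometric Graphs}

The standard examples use Euclidean distances. The Friedman--Rafsky (FR) test \cite{fr} uses the minimum spanning tree (MST). The $K$-nearest neighbor ($K$-NN) test \cite{schilling,henze} is taken here in its undirected form: two points are joined when either is among the $K$ nearest neighbors of the other. Rosenbaum's cross-match (CM) test \cite{rosenbaum} uses a shortest perfect matching, with $N$ even. The test of Biswas, Mukhopadhyay and Ghosh \cite{bmg} uses a shortest Hamiltonian path.

\subsection{Properties of Graph-Based Tests}

These tests are consistent against fixed alternatives \cite{schilling,hp,acp}. Their null distribution is also well understood. Zhu and Chen \cite{zc} give weak sufficient conditions for normality of the permutation law. For independent labels, there are necessary and sufficient conditions, due to Bhattacharya, Diaconis and Mukherjee \cite{bdm} and to Athreya et al.\ \cite{athreya}.

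The general theory of local power is due to Bhattacharya \cite{b19}. His main theorem gives the Pitman efficiency of a graph-based test under three conditions. Certain normalized subgraph counts must converge. The empirical covariance between the degrees and the score must converge. The maximum degree must be bounded, or of the order of the average degree. In addition, the score needs four moments, and the limiting variance must be positive. This last requirement excludes all undirected graphs of growing average degree when $p=q$, and also the $K$-NN graph whenever $K\to\infty$ and $K=o(N)$.

Later results on power treat particular graphs. Bhattacharya \cite{b20} found the detection thresholds of the directed $K$-NN test for fixed $K$, and Kanekar \cite{kanekar} extended them to $K=o(N^{1/4})$. Both work with Poisson sample sizes. Chen \cite{chen26} studied the directed $1$-NN graph for normal data with $d=1$ or $d\asymp\log N$. To our knowledge, the detection thresholds of the multivariate FR and CM tests have not been determined. Nor has the expectation in \cite[Section 4.3]{b19} been settled, that the $K$-NN test has nonzero efficiency when $K$ is a large enough power of $N$.

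\subsection{Summary of Results}

\begin{enumerate}
\item Theorem \ref{thm:main} gives the asymptotic law of $W$ under $N^{-1/2}$ alternatives for \emph{every} graph functional. Only quadratic mean differentiability of the family is assumed. The theorem also says exactly when this law agrees with the null law, and it contains the efficiency formula of \cite{b19} as a special case.

\item Theorem \ref{thm:all} extends the approximation to all alternatives whose total variation distance from the null tends to zero, at any rate.

\item Section \ref{sec:app} applies these results to specific tests.
\begin{itemize}
\item The CM and Hamiltonian path tests have detection threshold $N^{-1/4}$. With balanced samples, the FR test has threshold $N^{-1/4}$, and the $K$-NN test has threshold $(NK)^{-1/4}$ for every $K=o(N)$. We give the limiting power in each case (Theorem \ref{thm:threshold}).
\item With unbalanced samples and Lipschitz likelihood ratios, the FR threshold exponent is $-1/4$ for $d\le4$. For $d\ge5$ it lies between $-1/2+1/d$ and $-1/d$, and both ends are attained (Theorem \ref{thm:fr}).
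\item With unbalanced samples, we compute the efficiency of the $K$-NN test for every $C^1$ density when $K\to\infty$ and $K=o(N)$ (Theorem \ref{thm:knn}).
\end{itemize}
\end{enumerate}

Section \ref{sec:disc} says what remains open. The proofs are in the appendices.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm, and $\|\cdot\|_F$ and $\|\cdot\|_\op$ for the Frobenius and operator norms. The open ball of radius $t$ about $z$ is $\B(z,t)$. The standard normal distribution function is $\Phi$, and $z_\alpha=\Phi^{-1}(\alpha)$. The letters $c$ and $C$ denote positive constants that do not depend on $N$. We write $U\simeq V$ if the L\'evy distance between the conditional laws of $U$ and $V$ given $Z$ tends to zero in probability.

Let $d_i^\uparrow$ and $d_i^\downarrow$ be the out-degree and in-degree of $i$, and let $\bar d$ be their common average. Set
\[
s_i=\frac{d_i^\uparrow+d_i^\downarrow-2\bar d}{2(N-2)},\qquad s_0=\frac{\bar d}{N-1},
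\]
and define a vector $\ell$ and a symmetric matrix $B$ with zero diagonal by
\[
\ell_i=\frac{(N_1-1)(d_i^\downarrow-\bar d)-(N_2-1)(d_i^\uparrow-\bar d)}{N-2},
\qquad b_{ij}=\frac{a_{ij}+a_{ji}}2-s_i-s_j-s_0\quad(i\ne j).
\]
The entries of $\ell$ sum to zero, and so do the entries of each row $b_i$ of $B$. For an undirected graph with edge set $E$ and degrees $d_i$,
\begin{equation}\label{eq:ell}
\ell_i=\frac{N_1-N_2}{N-2}\,(d_i-\bar d).
\end{equation}
Put $x=y-q\one$ and
\[
Q(w)=\ell\cdot w-w^tBw,\qquad w\in\R^N .
\]
The following is the Hoeffding decomposition of $T$. It corresponds to the splitting into difference and weighted counts of Chu and Chen \cite{cc}.

\begin{lem}\label{lem:dec}
$T-\E_0T=Q(x)$, and $\sigma^2=(1+O(1/N))\big(pq\|\ell\|^2+2p^2q^2\|B\|_F^2\big)$.
\end{lem}

\begin{proof}
Substitute $y_i=q+x_i$ in $T$, and use $\sum_ix_i=0$ and $x_i^2=pq+(p-q)x_i$. This shows that $T-Q(x)$ does not depend on $y$. Since $\ell\cdot\one=0$ and $B\one=0$, the variables $\ell\cdot x$ and $x^tBx$ are centered and uncorrelated under permutation. Their variances are $pqN\|\ell\|^2/(N-1)$ and $2\|B\|_F^2\,\P(y_1=y_2=1,\,y_3=y_4=0)$.
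\end{proof}

The weighted edge-count test of Chen, Chen and Su \cite{ccs} is obtained by replacing $\ell$ with $0$. Theorems \ref{thm:main} and \ref{thm:all} hold for any pair $(\ell,B)$ that depends only on $Z$ and has the centering properties above. So they also cover this test, and weighted graphs.

To describe local alternatives, let $\{\P_\theta\}$ be a family with densities $f(\cdot|\theta)$ that is quadratic mean differentiable (QMD) at $\theta_1$ \cite[Definition 12.2.1]{lr}. Fix a direction $h$, and consider
\begin{equation}\label{eq:alt}
F=\P_{\theta_1},\qquad G=\P_{\theta_1+\eps h},\qquad \eps=\eps_N\to0 .
\end{equation}
Let $\eta$ be the inner product of $h$ with the score function at $\theta_1$. Thus
\begin{equation}\label{eq:qmd}
(\sqrt g-\sqrt f)/\eps\to\tfrac12\eta\sqrt f\quad\text{in }L^2(\R^d),
\end{equation}
and $\int\eta\,dF=0$. We assume that $I:=\int\eta^2\,dF>0$.

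When $\eps=N^{-1/2}$, the null and the alternative are mutually contiguous \cite[Chapter 12]{lr}. Convergence in probability may then be checked under either one. If the power tends to $\Phi(z_\alpha-\gamma)$, we follow \cite{b19} and call $\mathrm{AE}=\gamma$ the \emph{Pitman efficiency}.

\section{Local Power of Graph-Based Two-Sample Tests}

Throughout, $\xi=(\xi_1,\dots,\xi_N)$ has i.i.d.\ coordinates with $\xi_i+q\sim\mathrm{Bernoulli}(q)$, and $\zeta$ has i.i.d.\ $N(0,pq)$ coordinates. Both are independent of the sample from which $Q$ is computed.

\subsection{Contiguous Alternatives}

Define
\[
v_i=\frac{pq\,\eta(Z_i)}{\sqrt N},\qquad \gamma_N=\frac{\ell\cdot v}{\sigma},\qquad
\iota_N=\max_i\frac{\ell_i^2+\|b_i\|^2}{\sigma^2}.
\]
Up to a constant, $\iota_N$ is the largest share of the null variance that is due to one vertex. The main result says that, for any graph, the alternative acts by shifting the argument of $Q$ by $v$.

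\begin{thm}\label{thm:main}
Consider any graph functional, and the alternative \eqref{eq:alt} with $\eps=N^{-1/2}$.
\begin{enumerate}
\item[(a)] Under the null, $W\simeq Q(\xi)/\sigma$. Under the alternative,
\[
W\simeq Q(\xi+v)/\sigma .
\]
Moreover, let $c_N=c_N(Z)$ be a critical value that is not an asymptotic atom, meaning that $\lim_{\delta\to0}\limsup_N\P(|W-c_N|\le\delta)=0$ under the null. Then the test with rejection region $\{W\le c_N\}$ has power $\P(Q(\xi+v)\le\sigma c_N)+o(1)$.

\item[(b)] We have $W\simeq Q(\xi)/\sigma$ under both alternatives $\theta_1\pm h/\sqrt N$ if and only if
\[
\gamma_N\pto0\qquad\text{and}\qquad \|Bv\|/\sigma\pto0 .
\]

\item[(c)] If $\iota_N\pto0$, the permutation test has power $\P(Q(\zeta+v)\le Q_\alpha)+o(1)$, where $Q_\alpha$ is the $\alpha$-quantile of $Q(\zeta)$ given $Z$.

\item[(d)] If $\iota_N\pto0$ and $\|B\|_\op/\sigma\pto0$, the permutation test has power $\E\,\Phi(z_\alpha-\gamma_N)+o(1)$. In particular, if $\gamma_N$ converges in probability to a constant, that constant is $\mathrm{AE}$.
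\end{enumerate}
\end{thm}

The probabilities and expectations in these formulas are taken with $Z$ drawn under the alternative. The proof is in Appendix \ref{app:main}.

\begin{remark}
The main theorem of \cite{b19} is a special case of part (d). Under its hypotheses, $\sigma$ has order $|E|/\sqrt N$ and all degrees are $O_P(|E|/N)$, where $|E|$ is the number of edges. So $\iota_N$ and $\|B\|_\op^2/\sigma^2$ are $O_P(1/N)$, and the normal calibration used there is equivalent to the permutation test. The covariance and variance conditions of \cite{b19} make $\sqrt N\,\ell\cdot v/|E|$ and $\sqrt N\sigma/|E|$ converge, and the limits are the numerator and denominator of its formula.
\end{remark}

Parts (a)--(c) also apply to graphs of growing degree with equal sample sizes, where the formula of \cite{b19} reads $0/0$. In this case the linear term vanishes, and part (b) gives the following.

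\begin{cor}\label{cor:bal}
Let $N_1=N_2$, and let the graph be undirected with maximum degree $o_P(N)$. Then $W\simeq Q(\xi)/\sigma$ under every alternative \eqref{eq:alt} with $\eps=N^{-1/2}$.
\end{cor}

The next example shows that the degree condition is needed. It also shows that a normal null limit does not force the local power to have the form $\Phi(z_\alpha-\gamma)$.

\begin{example}
Let $d=1$ and $N_1=N_2$. Join the smallest observation, say $Z_1$, to all other observations in the lower half of the sample. Let $\chi_j=\frac12$ on the lower half and $\chi_j=-\frac12$ on the upper half. Then $\ell=0$, $b_{1j}=\chi_j+O(1/N)$ for $j\ne1$, and $b_{jk}=O(1/N)$ for $j,k\ne1$. So $\sigma^2\sim N/16$, and
\[
\frac{Q(\xi+v)}{\sigma}=-2\xi_1\cdot\frac4{\sqrt N}\sum_{j\ge2}\chi_j(\xi_j+v_j)+o_P(1).
\]
Hence $W$ converges in law to $N(0,1)$ under the null, and to $\frac12N(m,1)+\frac12N(-m,1)$ under the alternative. Here $m$ is the integral of $\eta\,dF$ below the median of $F$. If $m\ne0$ and $\alpha<\frac12$, the limiting power exceeds $\alpha$, although the graph is sparse and the samples are balanced.
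\end{example}

\subsection{Alternatives at All Scales}

Now let $F$ and $G$ depend on $N$ in any way, and let $\tau$ be their total variation distance. Put
\[
\bar F=pF+qG,\qquad \bar f=pf+qg,\qquad u(z)=pq\,\frac{g(z)-f(z)}{\bar f(z)} .
\]

\begin{thm}\label{thm:all}
Consider any graph functional, and suppose that $\tau\to0$. The data can be coupled with an i.i.d.\ sample $Z'$ from $\bar F$ and with vectors $\xi$ and $x^*$ so that the following hold. Below, $Q$, $\sigma$ and $u=(u(Z_i'))_{i\le N}$ are computed from $Z'$.
\begin{enumerate}
\item[(a)] $\P(Z\ne Z')\le4\tau$, and $\xi$ is independent of $Z'$. Given $Z'$, the variables $x_i^*+q$ are independent $\mathrm{Bernoulli}(q+u_i)$.
\item[(b)] $Q(x)=Q(x^*)+O_P\big((\sqrt\tau+N^{-1/4})(\sigma+\|Bu\|)\big)$.
\item[(c)] $Q(x^*)=Q(\xi+u)+O_P(\rho)$, where $\rho^2=\sum_i|u_i|\big(\ell_i^2+\|b_i\|^2+(Bu)_i^2\big)$.
\end{enumerate}
\end{thm}

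The proof is in Appendix \ref{app:all}. It uses no geometry, and $d$ may depend on $N$.

The coupling combines three known devices. Chung and Romano \cite{cr} compare two samples with an i.i.d.\ sample from their mixture. H\'ajek \cite{hajek} corrects independent sampling to a fixed sample size by changing $O(\sqrt N)$ inclusion indicators. Diaconis and Freedman \cite{df} compare sampling with and without replacement. The additional step here is to change only the labels of points drawn from the common part $f\wedge g$. No point is moved, so the graph stays the same, and this is why no condition on it is needed.

\section{Applications}\label{sec:app}

In this section $d$ is fixed, the alternative is \eqref{eq:alt}, and all tests are permutation tests.

\subsection{Detection Thresholds for Geometric Graphs}

\begin{thm}\label{thm:threshold}
Let $\eps\to0$ at any rate, and let $e_N$ be the expected number of edges under the null. The power is
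\begin{equation}\label{eq:power}
\Phi\big(z_\alpha+pq\,I\,\eps^2\sqrt{e_N}\big)+o(1)
\end{equation}
for each of the following tests:
\begin{enumerate}
\item[(a)] the CM test, with $e_N=N/2$, and the Hamiltonian path test, with $e_N=N-1$;
\item[(b)] the FR test, with $e_N=N-1$, if $N_1-N_2=O(\sqrt N)$;
\item[(c)] the $K$-NN test with any $1\le K=o(N)$, if $N_1-N_2=O(\sqrt N)$. Here $e_N\asymp NK$, and $e_N\sim NK/2$ if $K\to\infty$.
\end{enumerate}
For the weighted edge-count test on any of these graphs, \eqref{eq:power} holds without the condition on $N_1-N_2$.
\end{thm}

So the detection threshold is $e_N^{-1/4}$ in every dimension and for every QMD family. No smoothness of the density in $z$ is needed. For the $K$-NN test, the threshold $(NK)^{-1/4}$ moves from $N^{-1/4}$ towards the parametric rate as $K$ grows. The proof is in Appendix \ref{app:threshold}.

\subsection{The Friedman--Rafsky Test with Unequal Samples}

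When $p\ne q$, the linear term $\ell\cdot u$ competes with the quadratic term. We control it under the following assumption, which normal location and scale families satisfy.

\begin{assumption}\label{as:lip}
For $\theta$ near $\theta_1$, $f(z|\theta)=f(z|\theta_1)e^{L_\theta(z)}$, where $L_\theta\in C^1(\R^d)$ and $\|\nabla L_\theta(z)\|\le C\|\theta-\theta_1\|(1+\|z\|)^C$. Each moment of $\P_\theta$ is bounded for $\theta$ near $\theta_1$.
\end{assumption}

Let $D_d$ be the degree of the origin in the minimal spanning forest of a homogeneous Poisson process with the origin added.

\begin{thm}\label{thm:fr}
Consider the FR test under Assumption \ref{as:lip}.
\begin{enumerate}
\item[(a)] If $d\le3$, then for every $\eps\to0$ the power is
\[
\Phi\left(z_\alpha+\frac{2p^2q^2I\,\eps^2\sqrt N}{\sqrt{pq(p-q)^2\Var(D_d)+4p^2q^2}}\right)+o(1).
\]
\item[(b)] Let $d\ge4$ and $\delta>0$. The power tends to $\alpha$ if $\eps\le N^{-1/2+1/d-\delta}$, and to $1$ if $\eps\ge N^{-1/d+\delta}$.
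\item[(c)] If $d\ge5$ and $p\ne q$ in the limit, both exponents in \textup{(b)} are sharp. There are a one-parameter exponential family with bounded support, a sign $h$, and a sequence of values of $N$ with the following property. For every $\delta>0$ and
\[
N^{-1/2+1/d+\delta}\le\eps\le N^{-1/d-\delta},
\]
the power tends to $1$ at $\theta_1+\eps h$ and to $0$ at $\theta_1-\eps h$ along this sequence.
\end{enumerate}
\end{thm}

For $d=4$ both exponents in (b) equal $-1/4$. The proof is in Appendix \ref{app:fr}.

\subsection{The $K$-NN Test with Unequal Samples}

For fixed $K$ the efficiency is zero \cite[Section 4.2]{b19}, so let $K\to\infty$ with $K=o(N)$. The degrees exceed $K$ for two reasons. Sampling noise contributes a term of order $\sqrt K$, and the slope of the density contributes a term of order $K(K/N)^{1/d}$. Put
\[
\kappa_N=\sqrt K+K(K/N)^{1/d},\qquad \beta_N=K(K/N)^{1/d}/\kappa_N .
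\]
Passing to a subsequence, assume that $\beta_N\to\beta\in[0,1]$. Then $\beta=0$ means $K\ll N^{2/(d+2)}$, and $\beta=1$ means $K\gg N^{2/(d+2)}$.

Suppose that $f\in C^1(\R^d)$, and let
\[
\psi=\|\nabla f\|/f^{1+1/d}\quad\text{on }\{f>0\}.
\]
Let $V_d$ be the volume of the unit ball. Let $\Gamma$ be Gaussian white noise on $\R^d$, normalized so that the unit ball has variance one, and let $X\sim F$ be independent of $\Gamma$. With $d\omega$ the uniform probability measure on the unit sphere, define
\[
\Lambda=\int\Big((1-\beta)\big[\Gamma(\B(0,1))-\Gamma(\B(\omega,1))\big]-\beta V_d^{-1/d}\psi(X)\,\omega_1\Big)_+\,d\omega .
\]
We will show that $\Lambda$ is the limit in law of $(d_1-K)/\kappa_N$. The slope enters at first order because an edge is governed by the larger of two neighborhood radii. A related expansion for graph Laplacians appears in \cite{thj}.

\begin{thm}\label{thm:knn}
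Suppose that $f\in C^1(\R^d)$, that $p\ne q$ in the limit, and that $K\to\infty$ with $K=o(N)$.
\begin{enumerate}
\item[(a)] If $K\ll N^{2/(d+2)}$, or if $\E\psi(X)^2=\infty$, then $\mathrm{AE}=0$. The second condition holds for every $f$ when $d\le2$.
\item[(b)] If $\E\psi(X)^2<\infty$, then
\[
\mathrm{AE}=\frac{\sqrt{pq}\,(p-q)\Cov(\Lambda,\eta(X))}{\sqrt{(p-q)^2\Var(\Lambda)+2pq(1-\beta)^2}} .
\]
In particular, if $K\gg N^{2/(d+2)}$, then
\[
\mathrm{AE}=\operatorname{sign}(p-q)\sqrt{pq\,I}\;\operatorname{Corr}\big(\psi(X),\eta(X)\big).
\]
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app:knn}.

\begin{example}
Let $F$ be standard normal. Then $\psi(z)$ is a multiple of $\|z\|e^{\|z\|^2/(2d)}$, so $\E\psi(X)^2<\infty$ exactly when $d\ge3$. If $\beta>0$, then $\E(\Lambda\mid X)$ is a strictly increasing function of $\|X\|$. For a change of location, $\eta$ is odd, so $\mathrm{AE}=0$ for all $K=o(N)$. For a change of scale, $\eta(z)=h(\|z\|^2-d)$, so $\mathrm{AE}\ne0$ if and only if $d\ge3$ and $\beta>0$. For $K\asymp N^a$ with $a<1$, this means $d\ge3$ and $a\ge2/(d+2)$.

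The sign of $\mathrm{AE}$ is then that of $h(p-q)$, so the one-sided test is biased in one of the two directions. The expansion parameter is $(K/N)^{1/d}$, so the limit is approached slowly when $d$ is large.
\end{example}

\section{Discussion}\label{sec:disc}

The local behavior of every graph-based test is described by the polynomial $Q$. Its linear part compares the degrees with the score. Its quadratic part produces the threshold $|E|^{-1/4}$ for geometric graphs, and for undirected graphs it is the only part present when $N_1=N_2$.

Three things are not covered. First, if the critical value lies at an asymptotic atom of the permutation law, Theorem \ref{thm:main}(a) still gives the law of $W$, but we give no formula for the power of the randomized test. This requires a dominant vertex, since it cannot happen when $\iota_N\pto0$. Second, for $d\ge5$ and $p\ne q$ we do not determine the FR threshold of an individual smooth family, such as the normal. Theorem \ref{thm:fr}(c) shows that an improvement of our bounds must use some regularity of $f$ itself. Third, the depth-based tests in \cite{b19} compute depth from the first sample. Their graphs use the labels, so they fall outside our results unless depth is computed from the pooled sample.

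\appendix

\section{Proof of Theorem \ref{thm:all}}\label{app:all}

We use repeatedly that $U=O_P(V)$ whenever a conditional second moment of $U$ is at most $V^2$.

\subsection{The Coupling}

Write $F=(1-\tau)M+\tau F'$ and $G=(1-\tau)M+\tau G'$, where $(1-\tau)M$, $\tau F'$ and $\tau G'$ have densities $f\wedge g$, $(f-g)_+$ and $(g-f)_+$. Given a label vector, generate points as follows. Mark each index independently with probability $\tau$. Draw the $i$th point from $M$ if $i$ is unmarked, from $F'$ if $i$ is marked with label $0$, and from $G'$ if $i$ is marked with label $1$.

Applied to a uniform vector $y$ with $N_2$ ones, this produces the data $(Z,y)$. Applied to a vector $y^*$ of i.i.d.\ $\mathrm{Bernoulli}(q)$ labels, it produces an i.i.d.\ sample $Z'$ from $\bar F$. Given $Z'$, the labels $y_i^*$ are independent $\mathrm{Bernoulli}(q+u_i)$. Put $x^*=y^*-q\one$.

Let $k=\sum_iy_i^*-N_2$. Let $\mathcal P$ be the set of unmarked indices with label $1$ if $k>0$, and with label $0$ otherwise. Choose a uniform subset $J\subset\mathcal P$ of size $|k|\wedge|\mathcal P|$. Flip the labels on $J$ to obtain $y'$.

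We compare the laws of $(Z,y)$ and $(Z',y')$. The marked set $\mathcal M$ has the same law in both. Given $\mathcal M$, the labels on $\mathcal M$ are $|\mathcal M|$ draws from an urn with $N_1$ zeros and $N_2$ ones, made without replacement for $y$ and with replacement for $y'$. By \cite[Theorem 4]{df}, these two laws are within $4|\mathcal M|/N$ in total variation.

Now fix labels on $\mathcal M$ that are possible for $y$. Then $|\mathcal P|\ge|k|$, so $y'$ has $N_2$ ones. By symmetry, the unmarked labels of both $y$ and $y'$ are uniform subject to this total. Given the marks and all labels, the points have the same law in both models, because only unmarked labels were flipped. So the two laws are within $4\E|\mathcal M|/N=4\tau$, and we couple them to agree with probability at least $1-4\tau$. From now on we identify $x$ with $y'-q\one$.

Finally, let $y_i^0=y_i^*$ for unmarked $i$, and let $y_i^0$ be a fresh $\mathrm{Bernoulli}(q)$ variable for marked $i$. Then $\xi=y^0-q\one$ has the required law and is independent of $(Z',\mathcal M)$. This proves (a).

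\subsection{Removing the Constraint on the Labels}

Put $S=\sigma+\|Bu\|$ and $w=\ell-2Bx^*$. Since $x=x^*\mp\one_J$,
\begin{equation}\label{eq:flip}
Q(x)-Q(x^*)=\mp\,w\cdot\one_J-\one_J^tB\one_J .
\end{equation}
We have $k=O_P(\sqrt N)$, and $|\mathcal P|\ge cN$ with probability tending to one. So $\pi:=|J|/|\mathcal P|=O_P(N^{-1/2})$.

Any $j$ distinct indices of $\mathcal P$ all lie in $J$ with the same probability $\pi_j\le\pi^j$. Let $\E_J$ denote expectation over $J$ alone. Then
\begin{equation}\label{eq:lin}
\E_J(w\cdot\one_J)^2\le\pi\|w\|^2+\pi^2(w\cdot\one_{\mathcal P})^2 .
\end{equation}
If $B'$ is the restriction of $B$ to $\mathcal P$, then
\begin{align}
\E_J(\one_J^tB\one_J)^2&=2\pi_2\|B'\|_F^2+4\pi_3\big(\|B'\one\|^2-\|B'\|_F^2\big)\notag\\
&\qquad+\pi_4\big((\one^tB'\one)^2-4\|B'\one\|^2+2\|B'\|_F^2\big)\notag\\
&\le4(\pi^2+\pi^3N)\|B\|_F^2+\pi^4(\one_{\mathcal P}^tB\one_{\mathcal P})^2 .\label{eq:quad}
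\end{align}

Given $Z'$, the pairs $(\xi_i,x_i^*-u_i)$ are independent, centered and bounded. Since $B$ has zero diagonal, second moments and Lemma \ref{lem:dec} give
\[
\|w\|=O_P(S),\qquad w\cdot\xi=O_P(S),\qquad \|B\xi\|=O_P(\sigma),\qquad \xi^tB\xi=O_P(\sigma).
\]
The vector $\one_{\mathcal P}$ equals $q\one+\xi-\nu$ or $p\one-\xi-\nu$, where $\nu$ is the indicator of a subset of $\mathcal M$. So $\|\nu\|^2=O_P(N\tau)$. As $w\cdot\one=0$ and $B\one=0$, the Cauchy--Schwarz inequality gives
\[
w\cdot\one_{\mathcal P}=O_P\big(S(1+\sqrt{N\tau})\big),\qquad
\one_{\mathcal P}^tB\one_{\mathcal P}=O_P\big(\sigma(1+N\tau)\big).
\]
Substituting in \eqref{eq:lin} and \eqref{eq:quad} shows that \eqref{eq:flip} is $O_P((N^{-1/4}+\sqrt\tau)S)$. This proves (b).

\subsection{Replacing the Biased Labels by a Shift}

Write $x^*=\xi+u+e$, so that $e=y^*-y^0-u$. Given $Z'$, the pairs $(\xi_i,e_i)$ are independent and centered. Index $i$ is marked with conditional probability $1-(f\wedge g)(Z_i')/\bar f(Z_i')$, which equals $u_i/p$ or $-u_i/q$. Hence $\E(e_i^2\mid Z')\le C|u_i|$. Now
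\[
Q(x^*)-Q(\xi+u)=(\ell-2Bu)\cdot e-2\sum_{i<j}b_{ij}(e_i\xi_j+\xi_ie_j+e_ie_j).
\]
The terms of the last sum are conditionally orthogonal. The $(i,j)$ term has conditional second moment at most $Cb_{ij}^2(|u_i|+|u_j|)$. So the right side has conditional second moment at most $C\rho^2$, which proves (c). \qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\begin{lem}\label{lem:u}
Under \eqref{eq:alt}, $\tau=O(\eps)$, and $u/(pq\eps)\to\eta$ in $L^2(F)$. For every bounded measurable $\varphi$,
\[
\|u/(pq\eps)-\varphi\|_{L^2(\bar F)}\to\|\eta-\varphi\|_{L^2(F)} .
\]
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:qmd}. Next,
\[
\frac{u}{pq\eps}=\frac{\sqrt g-\sqrt f}{\eps}\cdot\frac{\sqrt f+\sqrt g}{\bar f}.
\]
The functions $(\sqrt f+\sqrt g)\sqrt f/\bar f$ and $(\sqrt f+\sqrt g)/\sqrt{\bar f}$ are uniformly bounded and tend to $2$ in $F$-measure. So both $u\sqrt f/(pq\eps)$ and $u\sqrt{\bar f}/(pq\eps)$ tend to $\eta\sqrt f$ in $L^2(\R^d)$. Finally, $\varphi\sqrt{\bar f}\to\varphi\sqrt f$ in $L^2(\R^d)$.
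\end{proof}

\subsection{Proof of Part (a)}

We work in the coupling of Theorem \ref{thm:all}. This is allowed because joint laws that merge in total variation have conditional laws that merge in probability.

By Lemma \ref{lem:u}, under the null we have $\|u-v\|\pto0$, $\|v\|=O_P(1)$ and $\max_i|v_i|\pto0$. By contiguity, the same holds under the alternative. Hence $\|Bu\|\le\|B\|_F\|u\|=O_P(\sigma)$ and $\rho=o_P(\sigma)$, so $Q(x)=Q(\xi+u)+o_P(\sigma)$. Also,
\[
Q(\xi+u)-Q(\xi+v)=\ell\cdot(u-v)-2\xi^tB(u-v)-(u-v)^tB(u+v)=o_P(\sigma).
\]
Therefore $W=Q(\xi+v)/\sigma+o_P(1)$. The null statement is Theorem \ref{thm:all} with $F=G$. By contiguity, a critical value that is not an asymptotic atom under the null is not one under the alternative. This gives the formula for the power.

\subsection{Proof of Part (b)}

We have
\begin{equation}\label{eq:shift}
Q(\xi\pm v)=Q(\xi)\pm\ell\cdot v-v^tBv\mp2\,\xi\cdot Bv .
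\end{equation}
If $\ell\cdot v$ and $\|Bv\|$ are $o_P(\sigma)$, then so are the last three terms. This proves sufficiency.

Conversely, suppose that $Q(\xi\pm v)/\sigma\simeq Q(\xi)/\sigma$ for both signs. On the event $\|v\|\le L$, these polynomials have conditional fourth moments bounded in terms of $L$, by hypercontractivity \cite{moo}. So their conditional means and variances merge. The two means differ from that of $Q(\xi)/\sigma$ by $(\pm\ell\cdot v-v^tBv)/\sigma$, and subtracting gives $\gamma_N\pto0$. The two variances differ from that of $Q(\xi)/\sigma$ by $4pq(\|Bv\|^2\mp\ell\cdot Bv)/\sigma^2$, and adding gives $\|Bv\|/\sigma\pto0$.

\subsection{Proof of Parts (c) and (d)}

We use two standard facts about a multilinear polynomial of degree two and variance one. First, suppose the variables are independent and standardized, with bounded third moments. If the sum of the squared coefficients involving any one variable is at most $t$, then replacing the variables by Gaussians changes the distribution function by at most $Ct^{1/16}$ \cite[Theorem 2.1]{moo}. Second, for Gaussian variables, the polynomial lies in any interval of length $\delta$ with probability at most $C\sqrt\delta$ \cite{cw}.

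The variance of $Q(\xi+v)$ given $Z$ is
\[
pq\|\ell-2Bv\|^2+2p^2q^2\|B\|_F^2\ge c\sigma^2/(1+\|v\|^2).
\]
The squared coefficients involving $\xi_i$ sum to at most $C\iota_N\sigma^2(1+\|v\|^2)$. So part (a) and the two facts show that the conditional distribution function of $Q(x)$ is uniformly close to that of $Q(\zeta)$ under the null, and to that of $Q(\zeta+v)$ under the alternative.

In particular, the test $\{Q(x)\le Q_\alpha\}$ has conditional level $\alpha+o_P(1)$. This test and the permutation test are both monotone in $W$ given $Z$. So they agree with probability tending to one under the null, and hence also under the alternative. This proves (c).

For (d), diagonalize $B$. Then $Q(\zeta)/\sigma$ is a centered sum of independent quadratic functions of single Gaussians, with total variance $1+o(1)$. Its cumulant of order $j\ge3$ is $O((\|B\|_\op/\sigma)^{j-2})$. So $Q(\zeta)/\sigma\simeq N(0,1)$, and $Q_\alpha/\sigma\pto z_\alpha$. Since $\|Bv\|=o_P(\sigma)$, the analogue of \eqref{eq:shift} for $\zeta$ gives $Q(\zeta+v)/\sigma=Q(\zeta)/\sigma+\gamma_N+o_P(1)$. Now apply (c). \qed

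\begin{remark}\label{rem:normal}
Applied with $F$ and $G$ both equal to $\bar F$, the same argument shows the following for $Z$ i.i.d.\ from $\bar F$. If $\iota_N\pto0$ and $\|B\|_\op/\sigma\pto0$, then $Q(\xi)/\sigma\simeq N(0,1)$, and the permutation critical value of $W$ tends to $z_\alpha$ in probability.
\end{remark}

\subsection{Proof of Corollary \ref{cor:bal}}

Here $\ell=0$ by \eqref{eq:ell}. For any undirected graph,
\begin{equation}\label{eq:AB}
\|A-B\|_F^2\le\frac CN\sum_id_i^2\le C\,\frac{\max_id_i}{N}\,\|A\|_F^2 .
\end{equation}
So $\sigma\asymp\|A\|_F$, and it suffices to show that $\|Av\|=o_P(\|A\|_F)$. Write $v=v'+v''$, where $v'$ keeps the coordinates with $|\eta(Z_i)|\le L$. Then
\[
\|Av'\|^2\le\frac{L^2}N\sum_id_i^2=o_P(\|A\|_F^2),\qquad \|Av''\|\le\|A\|_F\|v''\|.
\]
Under the null, $\E\|v''\|^2\le\int_{|\eta|>L}\eta^2\,dF$. Let $L\to\infty$ and apply Theorem \ref{thm:main}(b). \qed

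\section{Proof of Theorem \ref{thm:threshold}}\label{app:threshold}

By Theorem \ref{thm:all}, we may take $Z$ to be i.i.d.\ from $\bar F$ in this appendix and the next.

\subsection{An Expansion for Local Graphs}

\begin{ppn}\label{ppn:local}
Consider an undirected graph functional and a sequence $1\le K=o(N)$ such that
\begin{enumerate}
\item[(L1)] $\max_id_i\le CK$ and $|E|\ge cNK$;
\item[(L2)] $|E|^{-1}\sum_{\{i,j\}\in E}\varphi(Z_i)\varphi(Z_j)\pto\int\varphi^2\,dF$ for all continuous compactly supported $\varphi$.
\end{enumerate}
Suppose also that $K$ is bounded or that $\|\ell\|=O_P(K)$. Then the conclusions of Remark \ref{rem:normal} hold, and
\begin{equation}\label{eq:exp}
W=\frac{Q(\xi)}\sigma+\frac{\ell\cdot u}\sigma-\Delta_N+o_P(1+\Delta_N),\qquad
\Delta_N=\frac{2p^2q^2I\eps^2|E|}{\sigma}.
\end{equation}
If $\|\ell\|=O_P(K)$, the term $\ell\cdot u/\sigma$ may be omitted, and $\Delta_N=(1+o_P(1))\,pqI\eps^2\sqrt{|E|}$.
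\end{ppn}

\begin{proof}
By (L1) and \eqref{eq:AB},
\begin{equation}\label{eq:norms}
\|B\|_F^2=(2+o(1))|E|,\qquad \|B\|_\op+\max_i|\ell_i|+\max_i\|b_i\|^2=O(K).
\end{equation}
So $\sigma^2\ge cNK$, and both $\iota_N$ and $\|B\|_\op^2/\sigma^2$ are $O(K/N)$. Thus Remark \ref{rem:normal} applies.

By Lemma \ref{lem:u}, $\|u\|=O_P(\eps\sqrt N)$ and $\sum_i|u_i|=O_P(\eps N)$. Hence $\|Bu\|=O_P(K\eps\sqrt N)$. Moreover,
\begin{equation}\label{eq:gm}
K\eps\sqrt N=(K/N)^{1/4}\big(\sqrt{NK}\cdot NK\eps^2\big)^{1/2}=o(\sigma+\sigma\Delta_N).
\end{equation}
We also have $\sum_i|u_i|\|b_i\|^2=O_P(\eps NK)$. The sum $\sum_i|u_i|\ell_i^2$ is $O_P(\eps N)$ if $K$ is bounded, and is $O_P(K^2)$ if $\|\ell\|=O_P(K)$. All of these sums are $o_P(\sigma^2)$. Since $\xi\cdot Bu=O_P(\|Bu\|)$, Theorem \ref{thm:all} gives
\[
Q(x)=Q(\xi)+\ell\cdot u-u^tBu+o_P(\sigma+\sigma\Delta_N).
\]

It remains to evaluate $u^tBu$. Since $\int u\,d\bar F=0$, we have $\sum_iu_i=O_P(\eps\sqrt N)$. As $s_0$ and all $s_i$ are $O(K/N)$,
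\[
u^t(A-B)u=2\sum_is_iu_i\sum_{j\ne i}u_j+s_0\sum_{i\ne j}u_iu_j=O_P(K\eps^2\sqrt N)=o_P(\eps^2|E|).
\]
Next, replace $u_i/(pq\eps)$ by $\varphi(Z_i)$, where $\varphi$ is continuous, compactly supported, and within $\delta\le1$ of $\eta$ in $L^2(F)$. By Lemma \ref{lem:u} and $\|A\|_\op\le CK$, this changes $u^tAu/(p^2q^2\eps^2NK)$ by at most $C\delta+o(1)$ in mean. Apply (L2) and let $\delta\to0$. This gives $u^tAu=(2+o_P(1))p^2q^2I\eps^2|E|$, and proves \eqref{eq:exp}.

If $\|\ell\|=O_P(K)$, then $\ell\cdot u=O_P(K\eps\sqrt N)$ is negligible by \eqref{eq:gm}, and $\sigma^2=(4+o_P(1))p^2q^2|E|$.
\end{proof}

\subsection{Facts about the Graphs}

We use the following standard facts.
\begin{enumerate}
\item[(G1)] The degrees are at most $C$ in the MST \cite{steele}, and lie between $K$ and $CK$ in the $K$-NN graph \cite[Corollary 11.1]{dgl}. Consequently, adding or deleting a point changes $O(1)$ edges of the MST and $O(K)$ edges of the $K$-NN graph.
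\item[(G2)] The MST of $N$ points in a ball of radius $R$ has length at most $CRN^{1-1/d}$ \cite{steele}.
\item[(G3)] Take i.i.d.\ points from $F$, and either the MST or the $K$-NN graph with fixed $K$. For bounded measurable $\varphi$ and $j=1,2$, $N^{-1}\sum_id_i^j\varphi(Z_i)\pto\E(D^j)\int\varphi\,dF$. Here $D$ is the degree of the origin in the corresponding graph on a homogeneous Poisson process with the origin added \cite{py,penrose}.
\end{enumerate}
Samples from $\bar F$ and $F$ can be coupled to differ in $O_P(\eps N)$ points. So, by (G1), the limits in (G3) also hold under $\bar F$. For growing $K$ we need a replacement for (G3).

\begin{lem}\label{lem:det}
Let $z$ be a sample point and $r>0$. Suppose that, for all $t$, every open ball of radius $t$ inside $\B(z,10r)$ contains between $K(t/r)^d-e$ and $K(t/r)^d+e$ of the other sample points. Then the degree of $z$ in the $K$-NN graph is at most $K+Ce$. If $e<K$, then any point adjacent to $z$ that is not among its $K$ nearest neighbors lies at a distance $s$ from $z$ with $|K(s/r)^d-K|\le e$.
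\end{lem}

\begin{proof}
If $e\ge K$, use (G1). Let $e<K$, and suppose that $z$ is among the $K$ nearest neighbors of a point $z'$ at distance $s$. Then $\B(z',s)$ contains at most $K$ sample points. It also contains a ball of radius $s'=s\wedge5r$ with $z$ on its boundary, and this ball lies inside $\B(z,10r)$. So $K(s'/r)^d\le K+e<2K$, which forces $s'=s$.

Thus all such $z'$ lie in the closed ball of radius $r(1+e/K)^{1/d}$ about $z$, which contains at most $K+2e$ other points. Hence the degree is at most $K+2e$. Finally, if $z'$ is not among the $K$ nearest neighbors of $z$, then $\B(z,s)$ contains at least $K$ other points, so $K(s/r)^d\ge K-e$.
\end{proof}

Let $\mu=K/N$, and take i.i.d.\ points from $F$. Let $\B_z$ be the smallest ball about $z$ with $F(\B_z)=10^d\mu$. Let $f_z$ be the average of $f$ over $\B_z$, and put
\[
\delta(z)=\mu^{-1}\int_{\B_z}|f-f_z| .
\]
Given $Z_1=z$, let $\Xi$ be the largest deviation from its mean, over all balls inside $\B_z$, of the number of other points in the ball. The number of other points in $\B_z$ is binomial with mean at most $10^dK$. Conditioning on this number and applying the maximal inequality for Vapnik--Chervonenkis classes \cite[Theorem 2.14.1]{vw} gives $\E(\Xi^4\mid Z_1)\le CK^2$. Lemma \ref{lem:det}, with $10r$ the radius of $\B_{Z_1}$, now gives
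\begin{equation}\label{eq:excess}
0\le d_1-K\le C\big(\Xi+1+K\delta(Z_1)\big).
\end{equation}
At every Lebesgue point with $f(z)>0$ we have $\delta(z)\to0$. Since $d_1\le CK$, bounded convergence gives
\begin{equation}\label{eq:regular}
\E(d_1-K)=o(K)\qquad\text{if }K\to\infty .
\end{equation}
By (G1), it follows that $\sum_i(d_i-K)=o_P(NK)$ under $\bar F$ as well.

\subsection{Completing the Proof}

Set $K=1$ for the matching, the path and the tree. For the $K$-NN graph, we may pass to a subsequence along which $K$ is constant or tends to infinity. Condition (L1) is clear. By (G3) and \eqref{eq:regular}, or trivially for the matching and the path,
\[
\frac{|E|}{e_N}\pto1,\qquad \frac1{2|E|}\sum_id_i\varphi(Z_i)^2\pto\int\varphi^2\,dF .
\]
As $\varphi$ is uniformly continuous, (L2) follows once we show that $o_P(NK)$ edges are longer than any fixed $\delta>0$. Call these edges long. For the matching, a similar fact is used in \cite{acp}.

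Partition a large ball into $m$ cells of diameter at most $\delta$. The edges with an endpoint outside the ball form an arbitrarily small fraction of all edges, by (L1) and tightness.

A shortest matching cannot have two long edges between the same pair of cells, because rematching within the cells would shorten it. The same holds for the MST, because one of the two edges would be the longest edge of a cycle. It also holds for the oriented Hamiltonian path and ordered pairs of cells, because we could reverse the part of the path between the two edges. So each of these graphs has at most $m^2$ long edges inside the ball. In the $K$-NN graph, a point whose cell contains more than $K$ points has its $K$ nearest neighbors within distance $\delta$. So at most $mK^2=o(NK)$ long edges lie inside the ball. This proves (L2).

In each case of the theorem, $\|\ell\|=O(K)$ by \eqref{eq:ell}, and $\ell=0$ for the weighted test. Proposition \ref{ppn:local} now gives \eqref{eq:power}. \qed

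\section{Proof of Theorem \ref{thm:fr}}\label{app:fr}

Proposition \ref{ppn:local} applies with $K=1$. By (G3),
\[
\sigma^2/N\pto pq(p-q)^2\Var(D_d)+4p^2q^2 .
\]
So $\Delta_N$ has order $\eps^2\sqrt N$, and it remains to study $\ell\cdot u$.

\subsection{Proof of Parts (a) and (b)}

Root the tree at vertex $1$, and let $i^+$ be the parent of $i$. Since $\bar d=2-2/N$ and $|u_i|\le1$,
\[
\sum_i(d_i-\bar d)u_i=\sum_{i\ne1}(u_{i^+}-u_i)+O(1).
\]
The function $q+u$ is the logistic function of $L_{\theta_1+\eps h}+\log(q/p)$, so $\|\nabla u(z)\|\le C\eps(1+\|z\|)^C$. By the moment assumption, $\max_i\|Z_i\|=O_P(N^\delta)$ for every $\delta>0$. Hence (G2) gives, for every $\delta>0$,
\begin{equation}\label{eq:flux}
\ell\cdot u/\sigma=O_P(\eps N^{1/2-1/d+\delta})+o_P(1).
\end{equation}
If $d\le3$ and $\delta$ is small, the first term is $o_P(\eps N^{1/4})=o_P(1+\eps^2\sqrt N)$. Then \eqref{eq:exp} gives (a).

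For (b), use \eqref{eq:flux} with $\delta/2$ in place of $\delta$. If $\eps\le N^{-1/2+1/d-\delta}$, then both $\ell\cdot u/\sigma$ and $\Delta_N$ tend to zero. If $\eps\ge N^{-1/d+\delta}$, then $\Delta_N\to\infty$ and $\ell\cdot u/\sigma=o_P(\Delta_N)$.

\subsection{Proof of Part (c)}

For a finite set $S$ in a fixed bounded region, let
\[
R(S)=\sum_{z\in S}(\deg(z)-2)\,z^{(1)},
\]
where $\deg$ is the degree in the MST of $S$ and $z^{(1)}$ is the first coordinate of $z$. Let $m_n(f)$ be the mean of $R$ for $n$ i.i.d.\ points with density $f$. By (G1), adding or deleting a point changes $R$ by $O(1)$. The sum of $\deg(z)-2$ is $-2$ for nonempty $S$. So, up to $O(1)$, $R$ is unchanged by translations, and it changes sign under reflection in a hyperplane orthogonal to the first axis.

\medskip\noindent\emph{Step 1: a comb.} We claim that for every large $n$ there is a density $g_n$ on $[0,1]^d$ with
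\begin{equation}\label{eq:comb}
m_n(g_n)\le-c(n/\log n)^{1-1/d}.
\end{equation}
Let $j=\lfloor c_0(n/\log n)^{1/d}\rfloor$, with $c_0$ small. Divide the face $\{z^{(1)}=0\}$ into $j^{d-1}$ cubes of side $1/j$. At the center of each, attach a unit segment parallel to the first axis. Put mass $\frac12$ uniformly on the face, and mass $\frac12$ uniformly on the segments.

With probability at least $1-n^{-2}$, the sample is $1/(10j)$-dense in the face and in each segment. On this event the pairs at distance at most $1/(2j)$ form a connected graph, so no MST edge is longer than $1/(2j)$. A point with $z^{(1)}>1/j$ is therefore joined exactly to the points next to it on its own segment. It has degree $2$, unless it is the last point of the segment, in which case it has degree $1$.

The last points contribute at most $-j^{d-1}/2$ to $R$. The points with $0<z^{(1)}\le1/j$ contribute $O(n/j^2)=o(j^{d-1})$ in mean, and the points on the face contribute nothing. This gives \eqref{eq:comb} for a singular law. Under this law the interpoint distances are almost surely distinct, so the MST is stable under small perturbations. A slight smoothing therefore yields $g_n$.

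\medskip\noindent\emph{Step 2: a single density.} Let $\mathcal C_k$ be the cube $[0,2^{-k}/(10d)]^d$ shifted by $2^{-k}$ along the first axis. The diameter of each cube is smaller than its distance to the others. So the MST of a set in $\mathcal C_1\cup\dots\cup\mathcal C_k$ consists of the MSTs of its parts and at most $k-1$ further edges.

Let $f_1$ be uniform on $\mathcal C_1$, and let $n_1=1$. Given $f_{k-1}$ and $n_{k-1}$, put $w_k=2^{-k}/n_{k-1}$. For $n_k>n_{k-1}$ to be chosen, let $\tilde g_k$ be the comb for $\lfloor w_kn_k\rfloor$ points, scaled into $\mathcal C_k$. Set $f_k=(1-w_k)f_{k-1}+w_k\tilde g_k$. The number of points in $\mathcal C_k$ is binomial, so
\[
m_{n_k}(f_k)=M_k+m_{\lfloor w_kn_k\rfloor}(\tilde g_k)+O(k+\sqrt{n_k}),
\]
where $M_k$ does not depend on $\tilde g_k$. Reflecting $\tilde g_k$ within $\mathcal C_k$ if necessary, we can prevent the first two terms from cancelling. By \eqref{eq:comb}, for $n_k$ large enough,
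\[
|m_{n_k}(f_k)|\ge2n_k^{1-1/d}/\log n_k .
\]
The $f_k$ converge in $L^1$ to a density $f$ with $\|f-f_k\|_1\le2/n_k$. By coupling, $m_{n_k}(f)=m_{n_k}(f_k)+O(1)$. Hence, along a subsequence of $N=n_k$, the mean $m_N(f)$ has constant sign and
\[
|m_N(f)|\ge N^{1-1/d}/\log N .
\]

\medskip\noindent\emph{Step 3: the power.} Take $f(z|\theta)\propto f(z)e^{\theta z^{(1)}}$ and $\theta_1=0$. This family is QMD and satisfies Assumption \ref{as:lip}. For $\theta=\pm\eps$, uniformly on the support,
\[
u(z)=pq\,\theta\Big(z^{(1)}-\int z^{(1)}\,dF\Big)+O(\eps^2).
\]
By the Efron--Stein inequality and the coupling of $\bar F$ with $F$, we have $R(Z)=m_N(f)+O_P(\sqrt N+\eps N)$. Therefore
\[
\ell\cdot u=(1+o(1))\,pq(p-q)\,\theta\,m_N(f)+O_P(\eps\sqrt N+\eps^2N).
\]
In the stated range of $\eps$, the first term dominates $\sqrt N+\eps^2N$. By \eqref{eq:exp}, $W$ tends to $-\infty$ for one sign of $\theta$ and to $+\infty$ for the other. \qed

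\section{Proof of Theorem \ref{thm:knn}}\label{app:knn}

By \eqref{eq:norms}, which uses only (L1), Theorem \ref{thm:main}(d) applies. So it suffices to find the limit of $\gamma_N$ under the null. Put
\[
\Lambda_i=\frac{d_i-K}{\kappa_N},\qquad
S_N^2=\frac1N\sum_i(\Lambda_i-\bar\Lambda)^2,\qquad
C_N=\frac1N\sum_i(\Lambda_i-\bar\Lambda)\eta(Z_i),
\]
where $\bar\Lambda$ is the average of the $\Lambda_i$. By \eqref{eq:regular}, $|E|=(1+o_P(1))NK/2$. Lemma \ref{lem:dec}, \eqref{eq:ell} and \eqref{eq:norms} give
\begin{equation}\label{eq:gamma}
\gamma_N=(1+o_P(1))\frac{\sqrt{pq}\,(p-q)\,C_N}{\sqrt{(p-q)^2S_N^2+2pq(1-\beta_N)^2}} .
\end{equation}

\subsection{The Limit of the Degrees}

\begin{lem}\label{lem:deg}
The empirical law of the pairs $(\Lambda_i,\eta(Z_i))$ converges weakly in probability to the law of $(\Lambda,\eta(X))$.
\end{lem}

\begin{proof}
Condition on $Z_1=z$ and $Z_2=z'$, where $z\ne z'$ and $f(z)f(z')>0$. With $\mu=K/N$, put
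\[
r=\Big(\frac{\mu}{V_df(z)}\Big)^{1/d},\qquad a=\frac{\nabla f(z)}{V_d^{1/d}f(z)^{1+1/d}} .
\]
For $\B(w,t)\subset\B(0,10)$, let $n(w,t)$ be the number of sample points other than $z$ in $\B(z+rw,rt)$. Put $\Gamma_N(w,t)=(n(w,t)-\E n(w,t))/\sqrt K$. Taylor's formula gives, uniformly in $(w,t)$,
\begin{equation}\label{eq:count}
n(w,t)=Kt^d+\kappa_N\big[(1-\beta_N)\Gamma_N(w,t)+\beta_Nt^d\,a\cdot w+o(1)\big].
\end{equation}

The number of points in $\B(z,10r)$ is asymptotically normal, with mean and variance $(1+o(1))10^dK$. Given this number, the rescaled points are i.i.d., and their law tends in total variation to the uniform law. By the uniform central limit theorem for Vapnik--Chervonenkis classes \cite[Section 2.8]{vw}, $\Gamma_N$ converges weakly in the supremum norm to $\Gamma(\B(w,t))$, which has continuous paths.

Now $d_1-K$ counts the points adjacent to $z$ that are not among its $K$ nearest neighbors. By \eqref{eq:count}, Lemma \ref{lem:det} applies with $e=O_P(\kappa_N)=o_P(K)$. So these points have the form $z+rt\omega$, where $\|\omega\|=1$ and $\lambda:=K(t^d-1)/\kappa_N$ is $O_P(1)$, uniformly over the points. A sample point of this form is counted exactly when
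\[
n(0,t)\ge K\qquad\text{and}\qquad n(t\omega,t)\le K .
\]
By \eqref{eq:count} and asymptotic equicontinuity, these conditions read
\[
-(1-\beta)\Gamma_N(0,1)+o_P(1)\le\lambda\le-(1-\beta)\Gamma_N(\omega,1)-\beta\,a\cdot\omega+o_P(1),
\]
uniformly for bounded $\lambda$.

In the coordinates $(\lambda,\omega)$, the sample has mean measure $(1+o(1))\kappa_N\,d\lambda\,d\omega$ on bounded sets. Since $\kappa_N\to\infty$, the count in any fixed cell, divided by $\kappa_N$, converges in probability to the measure of the cell. The two boundaries above are tight and asymptotically equicontinuous in $\omega$. So we can approximate the region between them from inside and outside by unions of cells from a fixed fine partition. This gives
\[
\Lambda_1=\int\Big((1-\beta)\big[\Gamma_N(0,1)-\Gamma_N(\omega,1)\big]-\beta\,a\cdot\omega\Big)_+d\omega+o_P(1).
\]
By rotation invariance of $\Gamma$, the integral converges in law to $\Lambda$ conditioned on $X=z$.

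The integral depends only on the points in $\B(z,10r)$. The corresponding ball about $z'$ is eventually disjoint from this one, and the two balls have total mass $O(\mu)$. So the two configurations are within $O(\mu)$ in total variation of independent Poisson processes. Hence $\Lambda_1$ and $\Lambda_2$ are asymptotically independent given $Z_1=z$ and $Z_2=z'$. For bounded continuous $\varphi$, dominated convergence now shows that $N^{-1}\sum_i\varphi(\Lambda_i,\eta(Z_i))$ has mean tending to $\E\varphi(\Lambda,\eta(X))$ and variance tending to zero.
\end{proof}

\subsection{Proof of Part (a)}

Split $\Lambda_i$ as $(\Lambda_i\wedge L)+(\Lambda_i-L)_+$. The mean $\bar\Lambda$ is within $S_N$ of the sample median, and the median is $O_P(1)$ by Lemma \ref{lem:deg}. Also, $N^{-1}\sum_i\eta(Z_i)\pto0$ and $N^{-1}\sum_i\eta(Z_i)^2\pto I$. So Lemma \ref{lem:deg} and the Cauchy--Schwarz inequality give
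\begin{equation}\label{eq:trunc}
|C_N|\le|\Cov(\Lambda\wedge L,\eta(X))|+\big(O_P(1)+2S_N\big)\big(\delta_L+o_P(1)\big).
\end{equation}
Here $\delta_L^2=\E[\eta(X)^2;\Lambda\ge L]$ tends to zero as $L\to\infty$, and the $O_P(1)$ term does not depend on $L$.

If $\beta=0$, then $\Lambda$ is independent of $X$, so the covariance in \eqref{eq:trunc} vanishes. The denominator in \eqref{eq:gamma} is at least $c(1+S_N)$. Hence $\gamma_N\pto0$.

If $\beta>0$, Jensen's inequality gives $\E(\Lambda\mid X)\ge c\,\psi(X)$. So $\E\psi(X)^2=\infty$ implies $\Var(\Lambda\wedge L)\to\infty$ as $L\to\infty$. Then $S_N\pto\infty$ by Lemma \ref{lem:deg}, and \eqref{eq:trunc} again gives $\gamma_N\pto0$.

Finally, suppose that $d\le2$ and $\E\psi(X)^2<\infty$. If $d=1$, then $f^{-1/2}$ has a square integrable derivative on $\{f>0\}$. So it stays finite and grows at most like $\sqrt{|z|}$, which contradicts $\int f=1$. If $d=2$, then $\int_{f>0}\|\nabla\log f\|^2<\infty$. Take polar coordinates about a point where $f>0$. On almost every ray, the Cauchy--Schwarz inequality shows that $\log f$ stays finite and is $O(\sqrt{\log t})$ at large distances $t$. So $\int f\,t\,dt=\infty$ on almost every ray, which is again a contradiction.

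\subsection{Proof of Part (b)}

By part (a), $d\ge3$. We first show that $\Lambda_1^2$ is uniformly integrable, using \eqref{eq:excess}. The term $\Xi^2/\kappa_N^2$ is bounded in $L^2$. Since $K/\kappa_N\le\mu^{-1/d}$, it remains to treat $\mu^{-2/d}\delta(Z_1)^2$.

Let $s=2d/(d-2)$ and $w=f^{1/s}$. The functions $(w-t)_+$ are locally Lipschitz for $t>0$. Letting $t\to0$ shows that $w\in W^{1,2}_{\mathrm{loc}}(\R^d)$, with $\|\nabla w\|^2=s^{-2}\psi^2f$ on $\{f>0\}$ and $\nabla w=0$ elsewhere. Let $w_z$ be the average of $w$ over $\B_z$. The Sobolev--Poincar\'e inequality states that
\[
\|w-w_z\|_{L^s(\B_z)}\le C\|\nabla w\|_{L^2(\B_z)},
\]
with $C$ independent of the ball. Both $w$ and $w_z$ have $L^s(\B_z)$ norm at most $(10^d\mu)^{1/s}$. So H\"older's inequality gives
\[
\int_{\B_z}|f-f_z|\le2\int_{\B_z}|w^s-w_z^s|\le C\mu^{1-1/s}\|\nabla w\|_{L^2(\B_z)} .
\]
Since $2/s=1-2/d$, it follows that for every $L$,
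\begin{equation}\label{eq:ui}
\mu^{-2/d}\delta(z)^2\le\frac C\mu\int_{\B_z}\psi^2\,dF\le CL+\frac C\mu\int_{\B_z}(\psi^2-L)_+\,dF .
\end{equation}
By Stone's covering lemma \cite[Lemma 11.1]{dgl}, $F\{z:z'\in\B_z\}\le C\mu$ for every $z'$. So, by Fubini's theorem, the last term in \eqref{eq:ui} has $F$-mean at most $C\,\E(\psi(X)^2-L)_+$. This tends to zero as $L\to\infty$, uniformly in $N$, which proves uniform integrability.

Together with Lemma \ref{lem:deg}, this gives $S_N^2\pto\Var(\Lambda)$ and $C_N\pto\Cov(\Lambda,\eta(X))$. The formula for $\mathrm{AE}$ follows from \eqref{eq:gamma}, provided its denominator is positive. This is clear if $\beta<1$. If $\beta=1$, then $\Lambda$ is a positive multiple of $\psi(X)$, which gives the second formula, and we must check that $\psi$ is not constant. If it were, then $f^{-1/d}$ would have bounded gradient, so $f(z)\ge c(1+\|z\|)^{-d}$ for all $z$. This contradicts $\int f=1$. \qed

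\begin{thebibliography}{99}

\bibitem{acp} E. Arias-Castro and B. Pelletier, On the consistency of the crossmatch test, \emph{J. Statist. Plann. Inference} 171 (2016), 184--190.

\bibitem{athreya} S. Athreya, B. B. Bhattacharya, Y. Dahiya, K. Das, S. Ghoshal, S. Maniyar and E. S. Roy, Third and fourth moment phenomena for monochromatic edges and applications to graph-based two-sample tests, arXiv:2610.29215 (2026).

\bibitem{b19} B. B. Bhattacharya, A general asymptotic framework for distribution-free graph-based two-sample tests, \emph{J. R. Stat. Soc. Ser. B} 81 (2019), 575--602; arXiv:1508.07530.

\bibitem{b20} B. B. Bhattacharya, Asymptotic distribution and detection thresholds for two-sample tests based on geometric graphs, \emph{Ann. Statist.} 48 (2020), 2879--2903.

\bibitem{bdm} B. B. Bhattacharya, P. Diaconis and S. Mukherjee, Universal limit theorems in graph coloring problems with connections to extremal combinatorics, \emph{Ann. Appl. Probab.} 27 (2017), 337--394.

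\bibitem{bmg} M. Biswas, M. Mukhopadhyay and A. K. Ghosh, A distribution-free two-sample run test applicable to high-dimensional data, \emph{Biometrika} 101 (2014), 913--926.

\bibitem{cw} A. Carbery and J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$, \emph{Math. Res. Lett.} 8 (2001), 233--248.

\bibitem{chen26} H. Chen, Dimension changes the scale-signal channel in nearest-neighbor two-sample testing, arXiv:2610.41271 (2026).

\bibitem{ccs} H. Chen, X. Chen and Y. Su, A weighted edge-count two-sample test for multivariate and object data, \emph{J. Amer. Statist. Assoc.} 113 (2018), 1146--1155.

\bibitem{cc} L. Chu and H. Chen, Asymptotic distribution-free change-point detection for multivariate and non-Euclidean data, \emph{Ann. Statist.} 47 (2019), 382--414.

\bibitem{cr} E. Chung and J. P. Romano, Exact and asymptotically robust permutation tests, \emph{Ann. Statist.} 41 (2013), 484--507.

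\bibitem{dgl} L. Devroye, L. Gy\"orfi and G. Lugosi, \emph{A Probabilistic Theory of Pattern Recognition}, Springer, 1996.

\bibitem{df} P. Diaconis and D. Freedman, Finite exchangeable sequences, \emph{Ann. Probab.} 8 (1980), 745--764.

\bibitem{fr} J. H. Friedman and L. C. Rafsky, Multivariate generalizations of the Wald--Wolfowitz and Smirnov two-sample tests, \emph{Ann. Statist.} 7 (1979), 697--717.

\bibitem{hajek} J. H\'ajek, Limiting distributions in simple random sampling from a finite population, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960), 361--374.

\bibitem{henze} N. Henze, A multivariate two-sample test based on the number of nearest neighbor type coincidences, \emph{Ann. Statist.} 16 (1988), 772--783.

\bibitem{hp} N. Henze and M. D. Penrose, On the multivariate runs test, \emph{Ann. Statist.} 27 (1999), 290--298.

\bibitem{kanekar} R. R. Kanekar, Power properties of the two-sample test based on the nearest neighbors graph, arXiv:2504.10719 (2025).

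\bibitem{lr} E. L. Lehmann and J. P. Romano, \emph{Testing Statistical Hypotheses}, 3rd ed., Springer, 2005.

\bibitem{moo} E. Mossel, R. O'Donnell and K. Oleszkiewicz, Noise stability of functions with low influences: invariance and optimality, \emph{Ann. of Math.} 171 (2010), 295--341.

\bibitem{penrose} M. D. Penrose, Laws of large numbers in stochastic geometry with statistical applications, \emph{Bernoulli} 13 (2007), 1124--1150.

\bibitem{py} M. D. Penrose and J. E. Yukich, Weak laws of large numbers in geometric probability, \emph{Ann. Appl. Probab.} 13 (2003), 277--303.

\bibitem{rosenbaum} P. R. Rosenbaum, An exact distribution-free test comparing two multivariate distributions based on adjacency, \emph{J. R. Stat. Soc. Ser. B} 67 (2005), 515--530.

\bibitem{schilling} M. F. Schilling, Multivariate two-sample tests based on nearest neighbors, \emph{J. Amer. Statist. Assoc.} 81 (1986), 799--806.

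\bibitem{steele} J. M. Steele, \emph{Probability Theory and Combinatorial Optimization}, SIAM, 1997.

\bibitem{thj} D. Ting, L. Huang and M. I. Jordan, An analysis of the convergence of graph Laplacians, arXiv:1101.5435 (2011).

\bibitem{vw} A. W. van der Vaart and J. A. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.

\bibitem{zc} Y. Zhu and H. Chen, Limiting distributions of graph-based test statistics on sparse and dense graphs, \emph{Bernoulli} 30 (2024), 770--796.

\end{thebibliography}

\end{document}
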